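\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\Acal}{\mathcal A}
\newcommand{\Gcal}{\mathcal G}
\newcommand{\Lcal}{\mathcal L}
\newcommand{\Mcal}{\mathcal M}
\newcommand{\Scal}{\mathcal S}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title[Affine processes via the maximum principle]{Affine processes on positive semidefinite matrices via the maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
This article gives a short proof of the theorem of Cuchiero, Filipovi\'c, Mayerhofer and Teichmann that characterizes the affine processes on the cone of positive semidefinite matrices. Both directions follow from the positive maximum principle, with no moment assumptions and without stochastic calculus, Wishart distributions or the theory of infinitely divisible laws.
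\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper gives a short proof of the characterization of affine processes on the cone $S_d^+$ of positive semidefinite $d\times d$-matrices. These are the stochastically continuous Markov processes $X$ with
\[
\mathbb E_x\bigl[e^{-\tr(uX_t)}\bigr]=e^{-\phi(t,u)-\tr(\psi(t,u)x)},\qquad u,x\in S_d^+,
\]
and they are a standard model for stochastic covariance in finance. Cuchiero, Filipovi\'c, Mayerhofer and Teichmann \cite[Theorem 2.4]{cfmt} proved that they are Feller processes, that $\phi$ and $\psi$ solve generalized Riccati equations, and that their generators correspond exactly to an explicit list of admissible parameters. The most delicate item on this list is the condition $b\succeq(d-1)\alpha$, which ties the constant drift $b$ to the diffusion coefficient $\alpha$.

An example of Bru \cite{bru} illustrates our approach. Let $W^1,\dots,W^r$ be independent Brownian motions in $\R^d$ with covariance matrix $\alpha$. Then
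\begin{equation}\label{eq:bru}
X_t=\sum_{k=1}^r(v_k+W^k_t)(v_k+W^k_t)^\top
\end{equation}
is affine, with diffusion coefficient $\alpha$ and drift $r\alpha$. Every boundary point of $S_d^+$ is the starting point of such a process with $r\le d-1$. We need only the infinitesimal form of (\ref{eq:bru}), which is the chain rule along the curves $s\mapsto(v+sa)(v+sa)^\top$. Applied to the determinant, it shows that the drift condition is necessary. Applied at the maximum of a test function, it shows that every admissible operator satisfies the positive maximum principle. The Hille--Yosida theorem then yields the process, since the Riccati equations supply its range condition.

Let us compare this with earlier proofs. On $\R_+^m\times\R^n$, Duffie, Filipovi\'c and Schachermayer \cite{dfs} obtain existence from infinite divisibility, which fails on $S_d^+$. The construction in \cite{cfmt} therefore regularizes a stochastic differential equation with jumps, proves a viability theorem, passes to the limit in a martingale problem and adds killing by a Feynman--Kac argument. The necessary direction there uses L\'evy--Khintchine formulas on cones, together with a density theorem based on the structure of tempered distributions supported in a cone. The simplest previous proof that we know is that of Cuchiero, Keller-Ressel, Mayerhofer and Teichmann \cite{ckmt}, which covers all irreducible symmetric cones. It derives the parameter restrictions from L\'evy--Khintchine representations and Jordan algebra. For existence, it constructs diffusions from noncentral Wishart distributions, constructs pure jump processes from infinitely divisible distributions, and then combines the two.

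The proof below treats diffusion, jumps and killing together, and it approximates neither the process nor its parameters. Apart from basic analysis (the Stone--Weierstrass, Riesz, Hahn--Banach and inverse function theorems, and local existence for ordinary differential equations), the only result we quote is the Hille--Yosida theorem. Two further observations shorten the argument. First, the special form of the diffusion coefficient follows by factorizing one polynomial. Second, it suffices to compute the generator of a given affine process on exponentials that vanish at infinity. This identifies the process with the one given by Hille--Yosida, whose generator has the required domain by construction.

Several ingredients are known. The averaging argument in Proposition \ref{prop:diff} goes back to Montgomery and Zippin \cite{mz}. It was extended to semiflows by Filipovi\'c and Teichmann \cite{ft} and applied to affine processes in \cite{kst,cfmt}. The compactness argument in Proposition \ref{prop:levy} is the classical one behind the theorems of Hunt \cite{hunt} and Courr\`ege \cite{courrege}. From \cite{cfmt} we take the use of exponentials to prove the Feller property, the rescaling of the initial state, the test functions $\det$ and $1-e^{-nf}$, and the idea that quasi-monotonicity keeps $\psi$ away from the boundary. The maximum principle has been used to solve martingale problems on closed sets by Spreij and Veerman \cite{sv} and by Abi Jaber \cite{aj}, under moment conditions on the jumps. In that setting, the conclusions of our Lemma \ref{lem:min} are obtained in \cite[Section 2]{sv} by a change of measure. Regular affine processes on general state spaces are also studied in Veerman's thesis \cite{veerman}, which we have not been able to consult. We claim no priority for the use of the maximum principle as such.

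\subsection{Program of the article}

Section \ref{sec:main} states the theorem and proves the chain rule identity mentioned above. Section \ref{sec:feller} establishes the Feller property and differentiability in time. Section \ref{sec:nec} derives the admissibility conditions, and Section \ref{sec:suff} constructs the process. Section \ref{sec:proof} assembles the proof. Two routine estimates are placed in the Appendix. The semimartingale representation and the criterion for infinite divisibility \cite[Theorems 2.6 and 2.9]{cfmt}, which build on the characterization, are not treated here.

\subsection{Notation}

The space $S_d$ of symmetric $d\times d$-matrices has dimension $N=d(d+1)/2$. It carries the scalar product $\ip xy=\tr(xy)$, for which $S_d^+$ is self-dual. The interior of $S_d^+$ is $S_d^{++}$, the associated orders are $\preceq$ and $\prec$, and $I_d$ is the identity matrix. We fix a basis $z_1,\dots,z_N$ of $S_d$ consisting of elements of $S_d^{++}$.

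Gradients $\nabla f$ and Hessians $\nabla^2f$ refer to this scalar product. For symmetric operators $Q,Q'$ on $S_d$, we write $Q:Q'$ for the trace of $QQ'$. For $h\in S_d$, we set $(h\otimes h)u=\ip hu h$, so that $Q:(h\otimes h)=\ip h{Qh}$.

We write $C_0(U)$ for the continuous functions on $U$ that vanish at infinity, and $C_0=C_0(S_d^+)$. The space $\Scal_+$ consists of the restrictions to $S_d^+$ of Schwartz functions on $S_d$. Finally,
\[
e_u(x)=e^{-\ip ux},\qquad \Mcal=\operatorname{span}\{e_u\mid u\in S_d^{++}\}.
\]
We use the following elementary facts freely.
\begin{itemize}
\item For $x,\xi\in S_d^+$ we have $\|x\|\le\tr x$ and $\|x\|\le\|x+\xi\|$.
\item If $a+\ip ux\ge0$ for all $x\in S_d^+$, then $a\ge0$ and $u\in S_d^+$.
\item We have $e_u\in C_0$ if and only if $u\in S_d^{++}$. By the Stone--Weierstrass theorem, the algebra $\Mcal$ is dense in $C_0(S_d^+-x)$ for every $x\in S_d^+$.
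\item The map $\Phi(a,u)=e^{-a}e_u$ is $C^1$ from $\R\times S_d^{++}$ to $C_0$, with derivative $(a',u')\mapsto-(a'+\ip{u'}\cdot)\Phi(a,u)$. This holds because $(1+\|x\|^2)e_u(x)$ is bounded on $S_d^+$, locally uniformly in $u\in S_d^{++}$.
\end{itemize}

\section{Definitions and the characterization theorem}\label{sec:main}

A Markov process $X$ on $S_d^+$ is described by sub-stochastic transition kernels $p_t(x,d\xi)$ with $p_0(x,\cdot)=\delta_x$, and by the semigroup $P_tf(x)=\int f(\xi)p_t(x,d\xi)$. Missing mass is sent to a cemetery state. Processes with the same kernels are identified. We call $X$ a Feller process if $(P_t)$ is a strongly continuous semigroup on $C_0$. The next three definitions are those of \cite{cfmt}.

\begin{definition}
We call $X$ \emph{affine} if $t\mapsto p_t(x,\cdot)$ is weakly continuous for each $x\in S_d^+$, and if there are functions $\phi\colon\R_+\times S_d^+\to\R_+$ and $\psi\colon\R_+\times S_d^+\to S_d^+$ with
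\begin{equation}\label{eq:affine}
P_te_u(x)=e^{-\phi(t,u)-\ip{\psi(t,u)}x},\qquad t\ge0,\quad u,x\in S_d^+.
\end{equation}
\end{definition}

\begin{definition}
An affine process is \emph{regular} if $\phi(\cdot,u)$ and $\psi(\cdot,u)$ have right derivatives at $t=0$ for all $u\in S_d^+$, and these are continuous at $u=0$.
\end{definition}

Fix a bounded continuous function $\chi\colon S_d\to S_d$ and a ball $U$ centered at $0$ on which $\chi(\xi)=\xi$. Integrals with respect to jump measures always extend over $S_d^+\setminus\{0\}$.

\begin{definition}
A parameter set $(\alpha,b,B,c,\gamma,m,\mu)$ is \emph{admissible} if:
\begin{itemize}
\item $c\ge0$, $\alpha,\gamma\in S_d^+$ and
\begin{equation}\label{eq:b}
b\succeq(d-1)\alpha;
\end{equation}
\item $m$ is a Borel measure on $S_d^+\setminus\{0\}$ with
\begin{equation}\label{eq:m}
\int(\|\xi\|\wedge1)\,m(d\xi)<\infty;
\end{equation}
\item $\mu$ is a finite $S_d^+$-valued Borel measure on $S_d^+\setminus\{0\}$ and $B\colon S_d\to S_d$ is linear. With $M(x,d\xi)=\ip x{\mu(d\xi)}/(\|\xi\|^2\wedge1)$, for all $x,u\in S_d^+$ such that $\ip xu=0$, the function $\ip\chi u$ is $M(x,\cdot)$-integrable and
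\begin{equation}\label{eq:Gamma}
\Gamma(x,u):=\ip{B(x)}u-\int\ip{\chi(\xi)}u\,M(x,d\xi)\ge0.
\end{equation}
\end{itemize}
\end{definition}

To such a set we associate the operators $A(x)u=2(xu\alpha+\alpha ux)$ on $S_d$ and the operator\footnote{In the coordinates of \cite{cfmt}, $B(x)=\sum_{i,j}\beta^{ij}x_{ij}$ and $A(x):\nabla^2f=\sum_{i,j,k,l}A_{ijkl}(x)\,\partial_{ij}\partial_{kl}f$, where $A_{ijkl}(x)=x_{ik}\alpha_{jl}+x_{il}\alpha_{jk}+x_{jk}\alpha_{il}+x_{jl}\alpha_{ik}$.}
\begin{equation}\label{eq:L}
\begin{split}
\Lcal f(x)={}&\tfrac12A(x):\nabla^2f(x)+\ip{b+B(x)}{\nabla f(x)}-(c+\ip\gamma x)f(x)\\
&+\int\bigl(f(x+\xi)-f(x)\bigr)m(d\xi)\\
&+\int\bigl(f(x+\xi)-f(x)-\ip{\chi(\xi)}{\nabla f(x)}\bigr)M(x,d\xi).
\end{split}
\end{equation}
By Lemma \ref{lem:schwartz}, $\Mcal\subset\Scal_+$ and $\Lcal$ maps $\Scal_+$ into $C_0$. Inserting $f=e_u$ gives
\begin{equation}\label{eq:Le}
\Lcal e_u(x)=-\bigl(F(u)+\ip{R(u)}x\bigr)e_u(x),
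\end{equation}
where, with $B^\top$ the adjoint of $B$,
\begin{align*}
F(u)&=\ip bu+c+\int\bigl(1-e_u(\xi)\bigr)m(d\xi),\\
R(u)&=-2u\alpha u+B^\top(u)+\gamma-\int\frac{e_u(\xi)-1+\ip{\chi(\xi)}u}{\|\xi\|^2\wedge1}\,\mu(d\xi).
\end{align*}

We can now state \cite[Theorem 2.4]{cfmt}. Its proof is completed in Section \ref{sec:proof}.

\begin{theorem}\label{th:main}
Every affine process $X$ on $S_d^+$ is regular and Feller, and the domain of its generator $\Acal$ on $C_0$ contains $\Scal_+$. There is an admissible parameter set such that $\Acal=\Lcal$ on $\Scal_+$ and, for all $u\in S_d^+$,
\begin{equation}\label{eq:ric}
\begin{aligned}
\partial_t\phi(t,u)&=F(\psi(t,u)),&\qquad\phi(0,u)&=0,\\
\partial_t\psi(t,u)&=R(\psi(t,u)),&\psi(0,u)&=u.
\end{aligned}
\end{equation}

Conversely, for each admissible parameter set there is exactly one affine process whose generator agrees with $\Lcal$ on $\Scal_+$. It satisfies (\ref{eq:affine}) and (\ref{eq:ric}) for all $(t,u)\in\R_+\times S_d^+$.
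\end{theorem}

\begin{remark}
For singular $u$, the system (\ref{eq:ric}) can have several solutions, since $R$ need not be Lipschitz at the boundary; see \cite[Remarks 2.5 and 5.4]{cfmt}. The solution that appears in (\ref{eq:affine}) is the limit of those started at $u+I_d/n$.
\end{remark}

\subsection{Discussion of the diffusion term}

The following identity is the infinitesimal form of (\ref{eq:bru}). It accounts for the factor $d-1$ in both directions of the theorem.

\begin{lemma}\label{lem:curves}
Let $\alpha\in S_d^+$, and let $x\in S_d^+$ have rank $r$. There are finitely many smooth curves $y_{kl}\colon\R\to S_d^+$ with $y_{kl}(0)=x$, consisting of matrices of rank at most $r$, such that for all $f\in C^2(S_d)$,
\begin{equation}\label{eq:curves}
\frac12A(x):\nabla^2f(x)+r\ip\alpha{\nabla f(x)}
=\frac12\sum_{k,l}\frac{d^2}{ds^2}f(y_{kl}(s))\Big|_{s=0}.
\end{equation}
\end{lemma}

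\begin{proof}
Write $x=\sum_{k=1}^rv_kv_k^\top$ and $\alpha=\sum_{l=1}^da_la_l^\top$ with $v_k,a_l\in\R^d$. Replacing $v_k$ by $v_k+sa_l$ in the first sum gives the curve
\[
y_{kl}(s)=x+sh_{kl}+s^2a_la_l^\top,\qquad h_{kl}=v_ka_l^\top+a_lv_k^\top.
\]
It lies in $S_d^+$ and has rank at most $r$. The second derivative of $f\circ y_{kl}$ at $0$ is
\[
(h_{kl}\otimes h_{kl}):\nabla^2f(x)+2\ip{a_la_l^\top}{\nabla f(x)}.
\]
It remains to note that $\sum_{k,l}h_{kl}\otimes h_{kl}=A(x)$. Indeed, for $u\in S_d$,
\[
\sum_{k,l}\ip{h_{kl}}u^2=4\sum_{k,l}(v_k^\top ua_l)^2=4\tr(xu\alpha u)=\ip u{A(x)u}.\qedhere
\]
\end{proof}

\section{Affine processes are Feller and differentiable in time}\label{sec:feller}

In this section and the next, $X$ is a given affine process. We work only with $u\in S_d^{++}$. Singular $u$ are treated once, for both directions, in Proposition \ref{prop:exist}. Taking logarithms in (\ref{eq:affine}) at $x=0,z_1,\dots,z_N$ shows that $t\mapsto(\phi(t,u),\psi(t,u))$ is continuous and starts at $(0,u)$.

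\begin{proposition}\label{prop:feller}
$X$ is a Feller process, and $\psi(t,u)\in S_d^{++}$ for all $t\ge0$ and $u\in S_d^{++}$.
\end{proposition}

\begin{proof}
Choose $\delta>0$ such that $\psi(t,I_d)\succ0$ for $t\le\delta$. Given $u\succ0$, take $\lambda\in(0,1)$ with $\lambda I_d\preceq u$. H\"older's inequality gives
\[
0\le P_te_u\le P_t\bigl(e_{I_d}^{\,\lambda}\bigr)\le(P_te_{I_d})^\lambda.
\]
Hence the continuous function $P_te_u$ lies in $C_0$ for $t\le\delta$. By density, $P_tC_0\subset C_0$ for $t\le\delta$, and by the semigroup property for all $t$. In particular $P_te_u\in C_0$, which means $\psi(t,u)\succ0$. Finally, $P_te_u=\Phi(\phi(t,u),\psi(t,u))\to e_u$ in $C_0$ as $t\downarrow0$, so strong continuity follows by density.
\end{proof}

\begin{proposition}\label{prop:diff}
For $u\in S_d^{++}$, the function $e_u$ is in the domain of $\Acal$, and $\Acal e_u/e_u$ is an affine function.
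\end{proposition}

\begin{proof}
Define bounded linear maps $\ell,\ell_s\colon C_0\to\R^{N+1}$ by
\[
\ell(f)=\bigl(f(0),f(z_1),\dots,f(z_N)\bigr),\qquad \ell_s(f)=\frac1s\int_0^s\ell(P_rf)\,dr.
\]
The componentwise logarithm of $\ell\circ\Phi$ is an invertible linear map, so $\ell\circ\Phi$ has an invertible derivative at $(0,u)$. Since $\ell_s\to\ell$ pointwise as $s\downarrow0$, the same is true of $\ell_s\circ\Phi$ for some $s>0$. Put $\theta(t)=(\phi(t,u),\psi(t,u))$. Then
\[
(\ell_s\circ\Phi)(\theta(t))=\ell_s(P_te_u)=\frac1s\int_t^{t+s}\ell(P_re_u)\,dr
\]
is $C^1$ in $t$. By the inverse function theorem, the continuous curve $\theta$ has a right derivative $(a',u')$ at $0$. Thus $P_te_u=\Phi(\theta(t))$ has the right derivative $-(a'+\ip{u'}\cdot)e_u$ in $C_0$.
\end{proof}

\section{Necessity of the admissibility conditions}\label{sec:nec}

We first show that the generator has L\'evy form with affine coefficients. We then obtain the restrictions on these coefficients by testing with nonnegative functions.

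\subsection{The L\'evy form of the generator}

Let $\Gcal$ be the space of smooth functions on $S_d$ that vanish at infinity on each set $S_d^+-x$, $x\in S_d^+$. It contains $\Mcal$ and $C_c^\infty(S_d)$. For $x\in S_d^+$, $t>0$ and $g$ bounded and continuous on $S_d^+-x$, put
\[
L_x^tg=\frac1t\biggl(\int g(\xi-x)\,p_t(x,d\xi)-g(0)\biggr).
\]
We write $L_xg=\lim_{t\downarrow0}L_x^tg$ when the limit exists. By Proposition \ref{prop:diff}, $L_xg$ exists and is affine in $x$ for $g\in\Mcal$, because $L_xe_u=\Acal e_u(x)/e_u(x)$.

\begin{proposition}\label{prop:levy}
For all $x\in S_d^+$ and $g\in\Gcal$, the limit $L_xg$ exists and
\begin{equation}\label{eq:levy}
\begin{split}
L_xg={}&\tfrac12Q(x):\nabla^2g(0)+\ip{\bar b(x)}{\nabla g(0)}-\bar c(x)g(0)\\
&+\int\bigl(g(\xi)-g(0)-\ip{\chi(\xi)}{\nabla g(0)}\bigr)K(x,d\xi).
\end{split}
\end{equation}
Here the symmetric operator $Q(x)$ on $S_d$, the matrix $\bar b(x)\in S_d$ and the number $\bar c(x)$ are affine in $x$. Moreover, $K(x,\cdot)=m+M(x,\cdot)$, where $m$ is a measure on $S_d^+\setminus\{0\}$ that integrates $\|\xi\|^2\wedge1$, and $M$ is the kernel associated with a finite $S_d^+$-valued measure $\mu$ on $S_d^+\setminus\{0\}$.
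\end{proposition}

\begin{proof}
\emph{Step 1. A limit measure.} Let $\rho=\sum_{j=1}^N(1-e_{z_j})^2$, so that $\rho-N\in\Mcal$. The function $\rho$ vanishes only at $0$, where its Hessian is positive definite, and it tends to $N$ at infinity on $S_d^+-x$. On this set it therefore lies between two positive multiples of $\|\xi\|^2\wedge1$.

Since $\rho(0)=0$, the formula $\int g\,d\sigma_x^t=L_x^t(\rho g)$ defines a positive measure $\sigma_x^t$ on $S_d^+-x$. As $L_x^t1\le0$, its mass satisfies $L_x^t\rho\le L_x^t(\rho-N)$ and so stays bounded as $t\downarrow0$. For $g\in\Mcal$ we have $\rho g\in\Mcal$, so $\int g\,d\sigma_x^t$ converges. By density and the Riesz theorem, there is a finite positive measure $\sigma_x$ on $S_d^+-x$ with
\begin{equation}\label{eq:sigma}
L_x(\rho g)=\int g\,d\sigma_x,\qquad g\in C_0(S_d^+-x).
\end{equation}

\emph{Step 2. Dependence on $x$.} Let $(z_j^*)$ be the basis dual to $(z_j)$, and consider the $S_d$-valued measure $\sigma'=\sum_jz_j^*(\sigma_{z_j}-\sigma_0)$. The measures $\sigma_x$ and $\sigma_0+\ip x{\sigma'}$ are both carried by $S_d^+-(x+\sum_jz_j)$. They give the same integral to each $g\in\Mcal$, because $L_x(\rho g)$ is affine in $x$. By density,
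\[
\sigma_x=\sigma_0+\ip x{\sigma'},\qquad x\in S_d^+.
\]
As every $\sigma_x$ is positive, $\sigma'$ takes values in $S_d^+$. If a Borel set $E$ is disjoint from $S_d^+-sI_d$ for some $s>0$, then $0=\sigma_{sI_d}(E)\ge s\tr\sigma'(E)$, and so $\sigma'(E)=0$. Letting $s\downarrow0$ shows that $\sigma'$, like $\sigma_0$, is carried by $S_d^+$. On $S_d^+\setminus\{0\}$ we set
\[
m=\frac1\rho\,\sigma_0,\qquad \mu=\frac{\|\xi\|^2\wedge1}\rho\,\sigma',
\qquad\text{so that}\quad K(x,\cdot)=\frac1\rho\,\sigma_x.
\]

\emph{Step 3. The local terms.} For $g\in\Gcal$, let $Tg=(g(0),\nabla g(0),\nabla^2g(0))$, and let $J_xg$ be the integral in (\ref{eq:levy}). It is finite and affine in $x$. If $Tg=0$, then $g/\rho$, extended by $0$ at the origin, lies in $C_0(S_d^+-x)$. In this case (\ref{eq:sigma}) gives $L_xg=J_xg$.

The triples $Te_u=(1,-u,u\otimes u)$, $u\in S_d^{++}$, span the range of $T$, since a polynomial that vanishes on an open set is zero. Hence $T$ has a linear right inverse $H$ with values in $\Mcal$. Applying the previous case to $g-HTg$, we find
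\[
L_xg=J_xg+(L_x-J_x)(HTg),\qquad g\in\Gcal.
\]
The last term is a linear form in $Tg$ whose coefficients are affine in $x$. This is (\ref{eq:levy}).
\end{proof}

\subsection{Restrictions on the coefficients}

Fix $\eta\in C_c^\infty(S_d)$ with $0\le\eta\le1$ and $\eta=1$ near $0$. All conditions at the boundary come from the following lemma.

\begin{lemma}\label{lem:min}
Let $x\in S_d^+$. Then $Q(x)$ is positive semidefinite. Let $f\in C^\infty(S_d)$ be nonnegative on $S_d^+$ with $f(x)=0$, and put $u=\nabla f(x)$. Then $Q(x)u=0$, the function $\ip\chi u$ is $K(x,\cdot)$-integrable, and
\begin{equation}\label{eq:min}
\int\ip{\chi(\xi)}u\,K(x,d\xi)\le\tfrac12Q(x):\nabla^2f(x)+\ip{\bar b(x)}u.
\end{equation}
\end{lemma}

\begin{proof}
On $S_d^+-x$, the functions $g_n(\xi)=\eta(\xi)(1-e^{-nf(x+\xi)})/n$ are nonnegative and decrease to $0$ as $n\to\infty$. They satisfy
\[
g_n(0)=0,\qquad\nabla g_n(0)=u,\qquad\nabla^2g_n(0)=\nabla^2f(x)-n\,u\otimes u.
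\]
By its definition, $L_xg_n\ge0$. In view of (\ref{eq:levy}), this reads
\begin{equation}\label{eq:minn}
\frac n2\ip u{Q(x)u}+\int\bigl(\ip{\chi(\xi)}u-g_n(\xi)\bigr)K(x,d\xi)
\le\tfrac12Q(x):\nabla^2f(x)+\ip{\bar b(x)}u.
\end{equation}
The integrands are integrable and increase to $\ip\chi u$. The integrals thus increase to $\int\ip\chi u\,dK(x,\cdot)\in(-\infty,\infty]$.

First take $f=\ip h{\cdot-x}^2$ with $h\in S_d$. Then $u=0$, and letting $n\to\infty$ gives $\ip h{Q(x)h}\ge0$. So $Q(x)$ is positive semidefinite. For general $f$, letting $n\to\infty$ in (\ref{eq:minn}) now yields the integrability, (\ref{eq:min}) and $\ip u{Q(x)u}=0$. The last equality implies $Q(x)u=0$.
\end{proof}

\begin{proposition}\label{prop:nec}
There is an admissible parameter set such that $\Acal=\Lcal$ on $\Mcal$.
\end{proposition}

\begin{proof}
We take $m$ and $\mu$ from Proposition \ref{prop:levy} and proceed in four steps.

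\emph{Step 1. Killing.} The function $\eta(\cdot/n)$ attains its maximum $1$ at $0$, so $L_x\eta(\cdot/n)\le0$. By (\ref{eq:levy}) and dominated convergence, this quantity tends to $-\bar c(x)$. Hence $\bar c(x)=c+\ip\gamma x$ with $c\ge0$ and $\gamma\in S_d^+$.

\emph{Step 2. Jumps and linear drift.} Apply Lemma \ref{lem:min} at $x=0$ to $f=\ip u\cdot$ with $u\in S_d^+$. Since $S_d^+$ spans $S_d$, we obtain $Q(0)=0$, so $Q$ is linear. The choice $u=I_d$ shows that $\tr\chi$ is $m$-integrable, which gives (\ref{eq:m}). We may thus define
\[
b=\bar b(0)-\int\chi(\xi)\,m(d\xi),\qquad B(x)=\bar b(x)-\bar b(0).
\]
With $\Gamma$ as in (\ref{eq:Gamma}), inequality (\ref{eq:min}) becomes
\begin{equation}\label{eq:min2}
\tfrac12Q(x):\nabla^2f(x)+\ip bu+\Gamma(x,u)\ge0.
\end{equation}
Now let $x,u\in S_d^+$ with $\ip xu=0$, and apply the lemma to $f=\ip u\cdot$ at the points $sx$, $s>0$. It shows that $\ip\chi u$ is $M(x,\cdot)$-integrable and that $\ip bu+s\Gamma(x,u)\ge0$. Letting $s\to\infty$ proves (\ref{eq:Gamma}). The lemma also gives
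\begin{equation}\label{eq:Qu}
Q(x)u=0\qquad\text{for }x,u\in S_d^+\text{ with }\ip xu=0.
\end{equation}

\emph{Step 3. Diffusion.} Consider the polynomial
\[
q(v,w,y)=\bigl\langle ww^\top,Q(vv^\top)(yy^\top)\bigr\rangle,\qquad v,w,y\in\R^d.
\]
It is homogeneous of degree two in each of $v,w,y$ and symmetric in $w,y$. By (\ref{eq:Qu}), it vanishes whenever $v^\top y=0$ or $v^\top w=0$. We claim that
\begin{equation}\label{eq:factor}
q(v,w,y)=4(v^\top w)(v^\top y)\,w^\top\alpha y
\end{equation}
for some $d\times d$-matrix $\alpha$.

This is clear for $d=1$, so let $d\ge2$. Division by $v^\top w$ with respect to the variable $w_1$ gives $v_1^2q=(v^\top w)q_1+q_0$, with polynomials $q_0,q_1$ such that $q_0$ does not involve $w_1$. If $v_1\ne0$, we can choose $w_1$ so that $v^\top w=0$. Hence $q_0=0$. The polynomial $v^\top w$ is irreducible, being linear in $w$ with coprime coefficients, and therefore divides $q$. By symmetry so does $v^\top y$, and by unique factorization so does their product. The quotient has degree zero in $v$ and is bilinear in $(w,y)$, which proves (\ref{eq:factor}).

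The symmetry of $q$ shows that $\alpha\in S_d$, and $q(v,v,v)\ge0$ shows that $\alpha\in S_d^+$. The right-hand side of (\ref{eq:factor}) equals $\ip{ww^\top}{A(vv^\top)(yy^\top)}$. Since the matrices $vv^\top$ span $S_d$, we conclude that $Q=A$.

\emph{Step 4. Constant drift.} Let $v\in\R^d$ be a unit vector and $s>0$. We use (\ref{eq:min2}) with $f=\det$ at $x=s(I_d-vv^\top)$. This matrix has rank $d-1$, and $u=\nabla\det(x)=s^{d-1}vv^\top$. The determinant vanishes identically along the curves of Lemma \ref{lem:curves}, so
\[
\tfrac12A(x):\nabla^2\det(x)=-(d-1)\ip\alpha u.
\]
After division by $s^{d-1}$, inequality (\ref{eq:min2}) reads
\[
v^\top\bigl(b-(d-1)\alpha\bigr)v+s\,\Gamma(I_d-vv^\top,vv^\top)\ge0.
\]
Letting $s\downarrow0$ proves (\ref{eq:b}).

The parameters are therefore admissible. For $f\in\Mcal$ we have $\Acal f(x)=L_x\bigl(f(x+\cdot)\bigr)$, and by (\ref{eq:levy}) this equals $\Lcal f(x)$.
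\end{proof}

\section{Sufficiency of the admissibility conditions}\label{sec:suff}

In this section we fix an admissible parameter set. We use the Hille--Yosida theorem in the following form; see Ethier and Kurtz \cite[Chapter 4, Theorem 2.2]{ek}.

\begin{theorem}\label{th:HY}
Let $G$ be a densely defined linear operator on $C_0$ such that $1-G$ has dense range. Suppose that $G$ satisfies the positive maximum principle, that is, $Gf(x)\le0$ whenever $f$ is in the domain of $G$ and $f(x)=\sup f\ge0$. Then $G$ is closable, and its closure generates a strongly continuous semigroup of positive contractions on $C_0$.
\end{theorem}

We call such a semigroup a Feller semigroup. By the Riesz theorem, it is given by sub-stochastic transition kernels.

\subsection{The positive maximum principle}

\begin{lemma}\label{lem:pmp}
The operator $\Lcal$ with domain $\Scal_+$ satisfies the positive maximum principle.
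\end{lemma}

\begin{proof}
Let $f\in\Scal_+$ attain a nonnegative maximum at a point $x$ of rank $r$, and put $u=-\nabla f(x)$. Differentiating $f(x+s\xi)$ at $s=0$, for $\xi\in S_d^+$, shows that $u\in S_d^+$. Differentiating $f(sx)$ at $s=1$ shows that $\ip xu=0$. In (\ref{eq:L}) we discard the killing term and the increments $f(x+\xi)-f(x)$, all of which are nonpositive. This leaves
\[
\Lcal f(x)\le\tfrac12A(x):\nabla^2f(x)-\ip bu-\Gamma(x,u)\le\ip{r\alpha-b}u.
\]
The second inequality holds by (\ref{eq:Gamma}) and because the second derivatives in (\ref{eq:curves}) are nonpositive. If $r\le d-1$, then $\ip{r\alpha-b}u\le0$ by (\ref{eq:b}). If $r=d$, then $x$ is an interior point and $u=0$.
\end{proof}

\subsection{The generalized Riccati equations}

By dominated convergence, $F$ and $R$ are continuous on $S_d^+$, and $R$ is $C^1$ on $S_d^{++}$. Moreover, $F\ge0$.

\begin{lemma}\label{lem:ric}
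For $u\in S_d^{++}$, the system (\ref{eq:ric}) has a unique global solution with values in $\R_+\times S_d^{++}$.
\end{lemma}

\begin{proof}
We first show that there is a constant $C$ such that, for all $u\in S_d^{++}$,
\begin{align}
\tr R(u)&\le C(1+\tr u),\label{eq:upper}\\
v^\top R(u)v&\ge-C\lambda\qquad\text{if }\lambda\le1,\label{eq:lower}
\end{align}
where $\lambda$ is the smallest eigenvalue of $u$ and $v$ is a corresponding unit eigenvector.

The function $1-e_u-\ip\chi u$ is nonpositive on $U$. On $S_d^+\setminus U$, which has finite $M(I_d,\cdot)$-measure, it is at most $1+\|\chi\|_\infty\|u\|$. Together with $\tr(u\alpha u)\ge0$, this gives (\ref{eq:upper}).

For (\ref{eq:lower}), put $x=vv^\top$. Then $u-\lambda I_d$ lies in $S_d^+$ and is orthogonal to $x$, and
\[
\begin{split}
v^\top R(u)v={}&-2\lambda^2v^\top\alpha v+\lambda\tr B(x)+\ip\gamma x+\Gamma(x,u-\lambda I_d)\\
&-\int\bigl(e_u(\xi)-1+\lambda\tr\chi(\xi)\bigr)M(x,d\xi).
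\end{split}
\]
The third and fourth terms are nonnegative. Since $e_u(\xi)\le e^{-\lambda\tr\xi}$, the integrand is at most $\lambda^2(\tr\xi)^2/2$ on $U$, and at most $\lambda|\tr\chi(\xi)|$ elsewhere. As $M(x,\cdot)\le M(I_d,\cdot)$, this proves (\ref{eq:lower}).

Now let $\psi$ be the maximal solution of $\psi'=R(\psi)$ in $S_d^{++}$ with $\psi(0)=u$. By (\ref{eq:upper}), $1+\tr\psi(t)\le(1+\tr u)e^{Ct}$. Choose $\varepsilon_0\in(0,1)$ with $\varepsilon_0I_d\prec u$, and set $\varepsilon(t)=\varepsilon_0e^{-(C+1)t}$. We claim that $\psi(t)\succ\varepsilon(t)I_d$.

Otherwise there is a first time $\tau>0$ at which the smallest eigenvalue of $\psi(\tau)$ equals $\varepsilon(\tau)$. Let $v$ be a corresponding unit eigenvector. The function $v^\top\psi(t)v-\varepsilon(t)$ is positive for $t<\tau$ and vanishes at $\tau$. By (\ref{eq:lower}), its derivative at $\tau$ is at least $\varepsilon(\tau)>0$, a contradiction.

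On bounded time intervals, $\psi$ thus stays in a compact subset of $S_d^{++}$, so it is global. We obtain $\phi\ge0$ by integrating $F(\psi)$.
\end{proof}

\subsection{Existence and uniqueness}

\begin{proposition}\label{prop:exist}
There is exactly one Feller semigroup whose generator extends $\Lcal|_\Mcal$. Its generator is the closure of $\Lcal|_{\Scal_+}$. It is the semigroup of a regular affine process, and (\ref{eq:ric}) holds for all $u\in S_d^+$.
\end{proposition}

\begin{proof}
For $u\in S_d^{++}$, let $(\phi,\psi)$ be given by Lemma \ref{lem:ric}, and put $f_t=\Phi(\phi(t,u),\psi(t,u))\in\Mcal$. This is a $C^1$ curve in $C_0$. By (\ref{eq:Le}) and (\ref{eq:ric}),
\begin{equation}\label{eq:ft}
f_0=e_u,\qquad\frac d{dt}f_t=\Lcal f_t,\qquad\|f_t\|_\infty\le1.
\end{equation}

\emph{Step 1. Existence.} Let $\nu$ be a continuous linear functional on $C_0$ that vanishes on $(1-\Lcal)\Scal_+$. By (\ref{eq:ft}), $\frac d{dt}\nu(f_t)=\nu(f_t)$, so $\nu(f_t)=e^t\nu(e_u)$. The left-hand side is bounded in $t$, whence $\nu(e_u)=0$. Since $\Mcal$ is dense, $\nu=0$. Thus $(1-\Lcal)\Scal_+$ is dense in $C_0$. By Lemma \ref{lem:pmp} and Theorem \ref{th:HY}, the closure of $\Lcal|_{\Scal_+}$ generates a Feller semigroup.

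\emph{Step 2. Uniqueness.} Let $(P_t)$ be any Feller semigroup whose generator extends $\Lcal|_\Mcal$. By (\ref{eq:ft}), $s\mapsto P_{t-s}f_s$ has derivative zero on $[0,t]$. Hence $P_te_u=f_t$. This determines $P_t$ by density, and it proves (\ref{eq:affine}) for $u\in S_d^{++}$.

\emph{Step 3. Passage to the boundary.} Let $u\in S_d^+$ and $u_n=u+I_d/n$. By monotone convergence, $P_te_{u_n}(x)$ increases to $P_te_u(x)$ for every $x\in S_d^+$. It follows that $\phi(t,u_n)$ decreases in $\R_+$ and that $\psi(t,u_n)$ decreases in $S_d^+$. Their limits $\phi(t,u)$ and $\psi(t,u)$ satisfy (\ref{eq:affine}). Since $0\preceq\psi(s,u_n)\preceq\psi(s,u_1)$, dominated convergence gives
\[
\phi(t,u)=\int_0^tF(\psi(s,u))\,ds,\qquad\psi(t,u)=u+\int_0^tR(\psi(s,u))\,ds,
\]
with locally bounded integrands. So $\phi(\cdot,u)$ and $\psi(\cdot,u)$ are continuous, hence $C^1$, and they solve (\ref{eq:ric}).

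In particular, $t\mapsto P_tf(x)$ is continuous for $f=e_0=1$ as well as for all $f\in C_0$. Therefore $t\mapsto p_t(x,\cdot)$ is weakly continuous, and the process is affine. It is regular because the derivatives of $\phi$ and $\psi$ at $t=0$ are the continuous functions $F$ and $R$.
\end{proof}

\section{Proof of the main result}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Let $X$ be affine. It is a Feller process by Proposition \ref{prop:feller}. By Propositions \ref{prop:diff} and \ref{prop:nec}, its generator extends $\Lcal|_\Mcal$ for some admissible parameter set. Its semigroup is therefore the one in Proposition \ref{prop:exist}. That proposition gives regularity, the equations (\ref{eq:ric}) for all $u\in S_d^+$, and the fact that $\Acal$ is defined and equal to $\Lcal$ on $\Scal_+$.

Conversely, given an admissible parameter set, Proposition \ref{prop:exist} provides an affine process with the stated properties. Any affine process whose generator agrees with $\Lcal$ on $\Scal_+\supset\Mcal$ is Feller by Proposition \ref{prop:feller}, and hence coincides with this one.
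\end{proof}

\appendix
\section{Two estimates for rapidly decreasing functions}

\begin{lemma}\label{lem:schwartz}
We have $\Mcal\subset\Scal_+$. For every admissible parameter set, $\Lcal$ maps $\Scal_+$ into $C_0$.
\end{lemma}

\begin{proof}
Let $u\succeq\varepsilon I_d$ with $\varepsilon>0$, and put $h(x)=\ip ux-\varepsilon\sqrt{1+\|x\|^2}$. Then $h\ge-\varepsilon$ on $S_d^+$. Choose a smooth function $\zeta$ on $\R$ that equals $1$ on $[-\varepsilon,\infty)$ and $0$ on $(-\infty,-2\varepsilon]$. The function $\zeta\circ h$ and all its derivatives are bounded on $S_d$, and $e_u(x)\le e^{2\varepsilon-\varepsilon\|x\|}$ on its support. Thus $(\zeta\circ h)e_u$ is a Schwartz function that equals $e_u$ on $S_d^+$.

Now let $f$ be a Schwartz function. Its derivatives on $S_d^+$, and hence $\Lcal f$, depend only on $f|_{S_d^+}$, since $S_d^{++}$ is dense in $S_d^+$. Put
\[
\omega(s)=\sup_{\|y\|\ge s}\bigl(|f(y)|+\|\nabla f(y)\|+\|\nabla^2f(y)\|\bigr).
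\]
For $x,\xi\in S_d^+$, all points of the segment from $x$ to $x+\xi$ have norm at least $\|x\|$. By Taylor's formula,
\begin{align*}
|f(x+\xi)-f(x)|&\le2\,\omega(\|x\|)\,(\|\xi\|\wedge1),\\
|f(x+\xi)-f(x)-\ip{\chi(\xi)}{\nabla f(x)}|&\le C\,\omega(\|x\|)\,(\|\xi\|^2\wedge1),
\end{align*}
where $C$ depends only on $\chi$. Hence $\Lcal f$ is continuous by dominated convergence. Moreover, $|\Lcal f(x)|\le C'(1+\|x\|)\,\omega(\|x\|)$ for some constant $C'$, and this tends to $0$ as $\|x\|\to\infty$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{aj}
\textsc{Abi Jaber, E.} (2017). Stochastic invariance of closed sets for jump-diffusions with non-Lipschitz coefficients. \emph{Electron. Commun. Probab.} \textbf{22}. arXiv:1612.07647.

\bibitem{bru}
\textsc{Bru, M.-F.} (1991). Wishart processes. \emph{J. Theoret. Probab.} \textbf{4} 725--751.

\bibitem{courrege}
\textsc{Courr\`ege, P.} (1965/66). Sur la forme int\'egro-diff\'erentielle des op\'erateurs de $C_k^\infty$ dans $C$ satisfaisant au principe du maximum. \emph{S\'eminaire Brelot--Choquet--Deny, Th\'eorie du Potentiel} \textbf{10}, expos\'e 2.

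\bibitem{cfmt}
\textsc{Cuchiero, C., Filipovi\'c, D., Mayerhofer, E.} and \textsc{Teichmann, J.} (2011). Affine processes on positive semidefinite matrices. \emph{Ann. Appl. Probab.} \textbf{21} 397--463. arXiv:0910.0137.

\bibitem{ckmt}
\textsc{Cuchiero, C., Keller-Ressel, M., Mayerhofer, E.} and \textsc{Teichmann, J.} (2016). Affine processes on symmetric cones. \emph{J. Theoret. Probab.} \textbf{29} 359--422. arXiv:1112.1233.

\bibitem{dfs}
\textsc{Duffie, D., Filipovi\'c, D.} and \textsc{Schachermayer, W.} (2003). Affine processes and applications in finance. \emph{Ann. Appl. Probab.} \textbf{13} 984--1053.

\bibitem{ek}
\textsc{Ethier, S. N.} and \textsc{Kurtz, T. G.} (1986). \emph{Markov Processes: Characterization and Convergence}. Wiley, New York.

\bibitem{ft}
\textsc{Filipovi\'c, D.} and \textsc{Teichmann, J.} (2003). Regularity of finite-dimensional realizations for evolution equations. \emph{J. Funct. Anal.} \textbf{197} 433--446. arXiv:math/0112244.

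\bibitem{hunt}
\textsc{Hunt, G. A.} (1956). Semi-groups of measures on Lie groups. \emph{Trans. Amer. Math. Soc.} \textbf{81} 264--293.

\bibitem{kst}
\textsc{Keller-Ressel, M., Schachermayer, W.} and \textsc{Teichmann, J.} (2011). Affine processes are regular. \emph{Probab. Theory Related Fields} \textbf{151} 591--611. arXiv:0906.3392.

\bibitem{mz}
\textsc{Montgomery, D.} and \textsc{Zippin, L.} (1955). \emph{Topological Transformation Groups}. Interscience, New York.

\bibitem{sv}
\textsc{Spreij, P.} and \textsc{Veerman, E.} (2010). The affine transform formula for affine jump-diffusions with a general closed convex state space. Preprint, arXiv:1005.1099.

\bibitem{veerman}
\textsc{Veerman, E.} (2011). Affine Markov processes on a general state space. Ph.D. thesis, Univ. Amsterdam.

\end{thebibliography}

\end{document}
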